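\documentclass[onecolumn,preprintnumbers]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Exact Intrinsic Localized Modes in Soliton Chains of Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An attractive Bose-Einstein condensate in an optical lattice can form a chain of bright solitons. Reductions of such chains to Toda lattices with on-site potentials predict intrinsic localized modes (ILMs), in which the soliton positions oscillate near one site. These reductions discard the higher harmonics of the oscillation, infinitely many of which can propagate. In this paper, we prove that ILMs exist as exact solutions of the one-dimensional cubic Gross-Pitaevskii equation. The potential is periodic and requires no tuning: it may be any sinusoidal lattice, or any Jacobi elliptic lattice outside a discrete set of depths. The solutions consist of an infinite, increasingly dilute chain of identical narrow solitons, the central one of which performs small oscillations for all time. Their density is periodic in time, and its oscillating part decays faster than any prescribed power of the distance. They exist for a set of chemical potentials of asymptotically full measure. The proof shows that a soliton reflects high harmonics with at least subexponential strength, and that one arrangement of solitons acts as a mirror for all harmonics at once.
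\end{abstract}

\maketitle

\textbf{Nonlinear lattices can store energy indefinitely in localized vibrations, because their linear frequencies are bounded and every overtone of a vibration can avoid them. A condensate in an optical lattice resembles such a system, but its linear frequencies are unbounded, and a soliton rocking in one well emits matter waves. We show that the remaining solitons of a chain can return all of this radiation to its source, provided that they occupy suitable wells. The result is an exact, undamped, localized oscillation of the continuum model.}

\section{Introduction}

Intrinsic localized modes (ILMs), or discrete breathers, are among the best understood structures in nonlinear lattice dynamics. Their existence in chains of weakly coupled oscillators was proved by MacKay and Aubry \cite{ma}. Bose-Einstein condensates (BECs) in optical lattices (OLs) are a natural setting for them, since the Gross-Pitaevskii (GP) equation with a periodic potential has several reductions to lattice models.

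Porter, Carretero-Gonz\'alez, Kevrekidis, and Malomed \cite{pckm} described two of these. The first expands the wave function in Wannier functions \cite{alf} and yields a discrete nonlinear Schr\"odinger equation. The second, which originates with Carretero-Gonz\'alez and Promislow \cite{cp}, regards an attractive BEC as a chain of solitons whose positions obey a Toda lattice with on-site potentials. Keeping one temporal harmonic gives a planar map, whose homoclinic orbits describe ILMs. Simulations support this picture, and Refs.~\cite{pckm,cp} argue from the structural stability of the homoclinic tangle that the ILMs also exist in the GP equation.

That last step is not a proof, because it does not account for the discarded harmonics that lie in the continuous spectrum. Nor is it supplied by the later rigorous work. The time-dependent tight-binding model \cite{ps,sac} and the Newtonian law for a soliton \cite{fgjs} have been justified on long but finite time intervals. On infinite intervals, radiation typically destroys localized oscillations \cite{sigal}. In particular, Gang and Sigal \cite{gs} proved that a trapped soliton relaxes to rest, for decaying potentials and suitable nonlinearities, under spectral and Fermi golden rule hypotheses. Exact breathers have been obtained in continuous media for wave equations whose coefficients are tailored to place every harmonic in a spectral gap \cite{bcls,hr,hor}. A smooth OL does not allow this, as its gaps shrink while its bands widen.

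Here we construct exact ILMs of the cubic GP equation, with infinitely many harmonics inside the bands of the OL. To our knowledge, they are the first such solutions. The freedom that we use is the choice of occupied wells, so our chain has vacancies, unlike that of Refs.~\cite{pckm,cp}. The construction draws on earlier ideas. Disorder supports localized periodic orbits in lattices \cite{af}. Specially designed perturbations embed countably many eigenvalues in the continuous spectrum of a linear Schr\"odinger operator \cite{nab,sim,lo}. Averaging over the positions of sparse scatterers produces growing solutions \cite{pea,kls}. In our problem the scatterers cannot be designed, since they are solitons of the equation itself, and the harmonics are coupled nonlinearly.

The paper proceeds as follows. In Section \ref{model}, we analyze one trapped soliton and state the main result. In Section \ref{scatter}, we estimate how strongly a soliton reflects each harmonic. In Section \ref{mirror}, we arrange the solitons into a mirror, and in Section \ref{ilm}, we construct the ILM. Section \ref{conc} summarizes the results and lists open problems.

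\section{Solitons in Optical Lattices}\label{model}

\subsection{The Model}

We consider the attractive GP equation
\begin{equation}
i\psi_t=H\psi-|\psi|^2\psi,\qquad H=-\tfrac12\partial_x^2+V(x), \label{gp}
\end{equation}
with $V$ smooth, real, even, and $L$-periodic. Let $\ell_m$ be the length of the $m$-th spectral gap of $H$. We assume that
\begin{itemize}
\item[(A1)] $V(0)=0$, $V''(0)>0$, and $V''''(0)\neq0$;
\item[(A2)] $\ell_m\ge\exp(-m^{2b_0})$ for all large $m$, with some $b_0\in[\frac12,1)$.
\end{itemize}
We fix $b_1,b_2$ with $b_0<b_1<b_2<1$ and write $\jb{x}=1+|x|$. The positive constants $c,C,\kappa$ may change from line to line.

We recall some facts about Hill's equation $HA=EA$ \cite{mw,mar}. Let $f_1,f_2$ be its solutions with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. Let $M$ be translation by $L$ on its solution space, and put $\Delta=\operatorname{tr}M$ and $q=\sqrt{2E}$. The maximal exponential growth rate $\gamma(E)$ of solutions is bounded above the bottom of the spectrum. Below it, $\gamma$ increases strictly to infinity as $E\to-\infty$. Because $V$ is even, $f_2(L)$ vanishes at one edge of each gap (the Dirichlet edge) and $f_1'(L)$ at the other. Since $\partial_Ef_1'(L)=-L\cos qL+O(1/q)$, at the $m$-th Dirichlet edge we have
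\begin{equation}
q=\pi m/L+o(1),\qquad M=\begin{pmatrix}\pm1&0\\ f_1'(L)&\pm1\end{pmatrix},\qquad |f_1'(L)|\asymp\ell_m. \label{edge}
\end{equation}

Our main example is the lattice of Ref.~\cite{pckm},
\begin{equation}
V(x)=V_0\,\mathrm{sn}^2(x;k),\qquad V_0>0,\quad 0\le k<1, \label{sn}
\end{equation}
for which $V''(0)=2V_0$ and $V''''(0)=-8(1+k^2)V_0$. When $k=0$, it is sinusoidal. Then $\ell_m$ is asymptotic to $C_1C_2^m/[(m-1)!]^2$ with $C_1,C_2>0$ \cite{as}, so (A2) holds for every $V_0$.

When $k>0$, write $2V_0=k^2l(l+1)$ with $l>0$. Then (A2) holds unless $l$ is an integer (see also Ref.~\cite{volk}). Indeed, let $M'$ be the transfer matrix across the imaginary period, along a fixed path that avoids the poles of $V$, so that $\|M'\|\le e^{Cq}$. The matrix $MM'M^{-1}M'^{-1}$ describes a loop around one pole. The local exponents there are $l+1$ and $-l$, so its trace is $2\cos2\pi l\neq2$. Hence $\|M\mp1\|\ge ce^{-2Cq}$, and (\ref{edge}) gives $\ell_m\ge e^{-C'm}$.

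\subsection{Oscillations of a Single Soliton}

We seek solutions $\psi=e^{-i\mu t}\Psi(x,\tau)$ that are $2\pi$-periodic in $\tau=\omega t$. Equation (\ref{gp}) becomes
\begin{equation}
\cF_\omega(\Psi)\equiv-i\omega\Psi_\tau+(H-\mu)\Psi-|\Psi|^2\Psi=0. \label{F}
\end{equation}
We call $\Psi=\sum_n\Psi_n(x)e^{-in\tau}$ \emph{symmetric} if each $\Psi_n$ is real and has parity $(-1)^n$ in $x$. The map $\cF_\omega$ preserves this property. Its linearization about a real stationary state $Q$ acts on the pair $(\Psi_n,\Psi_{-n})$ as $\cL(n\omega)$, where
\begin{equation}
\cL(\lambda)=\diag(H-\mu-\lambda,\,H-\mu+\lambda)-Q^2J,\qquad J=\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\end{equation}
For $n=0$, it reduces to $L_+=H-\mu-3Q^2$. We put $\sigma_3=\diag(1,-1)$.

The next lemma describes a narrow soliton oscillating with amplitude $a$. The stationary state and its small eigenvalues are well known \cite{fw,gs}, and the moving frame is standard \cite{fgjs}. We include a proof because we also need the nonlinear frequency shift.

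\begin{lemma}\label{one}
There is a $\mu_*$ such that the following hold for $\mu<\mu_*$.

(a) Equation (\ref{F}) has an even real stationary soliton $Q$ for which $L_+$ is invertible. It is analytic in $\mu$ in every exponentially weighted norm of rate less than $\gamma(\mu)$.

(b) There are numbers $\omega_0>0$ and $\omega_2$, with $\omega_2V''''(0)>0$, and smooth, exponentially localized, symmetric trigonometric polynomials $w^{(1)},w^{(2)},w^{(3)}$, all continuous in $\mu$, such that
\begin{equation}
\cF_{\omega_0+\omega_2a^2}(Q+w_a)=O(a^4),\qquad w_a=aw^{(1)}+a^2w^{(2)}+a^3w^{(3)}. \label{lind}
\end{equation}
The function $w^{(1)}$ contains only the harmonics $\pm1$, and $2\int xQ\operatorname{Re}w^{(1)}dx=\|Q\|_2^2\cos\tau$.

(c) The number $\omega_0$ is an algebraically simple eigenvalue of $\sigma_3\cL(0)$. It is analytic and nonconstant in $\mu$. For each fixed $n\ge2$, the operator $\cL(n\omega_0)$ is invertible when $-\mu$ is large enough.
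\end{lemma}

\noindent\emph{Proof.} Put $\mu=-1/(2h^2)$, $y=(x-\xi(\tau))/h$, and
\begin{equation}
\Psi=h^{-1}\exp\{i[\omega\xi_\tau(x-\xi)+\vartheta(\tau)]\}\,u(y,\tau). \label{frame}
\end{equation}
Equation (\ref{F}) becomes
\begin{equation}
ih^2\omega u_\tau=-\tfrac12u_{yy}+\tfrac12u-|u|^2u+\left[h^2\big(V(\xi+hy)-V(\xi)\big)+\alpha y+\beta+i\rho\right]u, \label{u}
\end{equation}
where
\begin{equation}
\alpha=h^3\omega^2\xi_{\tau\tau},\qquad \beta=h^2\big(V(\xi)-\tfrac12\omega^2\xi_\tau^2+\omega\vartheta_\tau\big),\qquad \rho=0. \label{abr}
\end{equation}
We temporarily treat $\alpha,\beta,\rho$ as independent real functions of $\tau$, and replace (\ref{abr}) by
\begin{gather}
\int y|u|^2dy=0,\qquad \operatorname{Im}\int u\sech y\,dy=0,\qquad \partial_\tau\int|u|^2dy=0, \label{con}\\
\int_0^{2\pi}\!\!\left[\beta-h^2\big(V(\xi)-\tfrac12\omega^2\xi_\tau^2\big)\right]d\tau=0,\qquad \int\left[\omega^2\xi_{\tau\tau}+V'(\xi+hy)\right]|u|^2dy=0. \label{newton}
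\end{gather}

All unknowns are polynomials in $ae^{\pm i\tau}$, and all equations are taken modulo $a^4$. We take $u$ symmetric, $\omega=\omega_0+\omega_2a^2$, and $\xi=a\cos\tau+\xi_3a^3\cos3\tau$. The functions $\alpha$ and $\beta$ are even in $\tau$ and contain only odd and even degrees, respectively, while $\rho$ is a multiple of $a^2\sin2\tau$. The terms of degree $d$ in $u$ are sought in $H^2$ with weight $e^{(4-d)|y|/5}$. The decreasing weights absorb the factor $y$, because $\alpha$ has no term of degree zero.

At $h=0$, a solution is given by $u=\sech y$, $\alpha=\beta=\rho=0$, and
\[
\omega_0^2=V''(0),\qquad \omega_2=\frac{V''''(0)}{16\omega_0},\qquad \xi_3=\frac{V''''(0)}{192\omega_0^2}.
\]
We check that the linearization there is invertible. The last equation in (\ref{newton}) decouples and is triangular in $(\omega_0,\omega_2,\xi_3)$, with nonzero diagonal. For a variation $u_R+iu_I$ of $u$, Eq.~(\ref{u}) gives
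\[
L_+^0u_R+(\alpha y+\beta)\sech y\qquad\text{and}\qquad L_-^0u_I+\rho\sech y,
\]
where $L_\pm^0=-\frac12\partial_y^2+\frac12-(2\pm1)\sech^2y$. The kernels of $L_+^0$ and $L_-^0$ are spanned by $\sech'$ and $\sech$, respectively \cite{wein}. In odd degrees, $\alpha$ ensures solvability and the first constraint in (\ref{con}) fixes the kernel component, since $\int y\sech\sech'\neq0$. In even degrees, $\rho$ and the second constraint play the same roles. The mean of $\beta$ is prescribed. Its second harmonic is fixed by the third constraint, since $\int\sech\,(L_+^0)^{-1}\sech\neq0$. The contraction principle now gives a solution for small $h$, continuous in $h$.

It remains to recover (\ref{abr}). The mass balance for (\ref{u}) gives $\rho=0$. The center of mass of $u$ is fixed, so its momentum vanishes, and hence so does the total force $\int[h^3V'(\xi+hy)+\alpha]|u|^2dy$. By (\ref{newton}), this gives $\alpha=h^3\omega^2\xi_{\tau\tau}$. The first equation in (\ref{newton}) lets us solve for an odd periodic $\vartheta$. Expanding (\ref{frame}) in $a$ proves (b), because $\xi$ is the center of mass of $\Psi$.

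In the variable $y$, the operator $h^2\sigma_3\cL(0)$ differs by $o(1)$ in norm from the linearization about $\sech y$. For the latter, zero is an isolated eigenvalue of algebraic multiplicity four \cite{wein}. Thus $h^2\sigma_3\cL(0)$ has exactly four eigenvalues in a fixed small disk. Two are zero, because $(H-\mu-Q^2)Q=0$ and $L_+$ is invertible on even functions. By (\ref{lind}), the other two are $\pm h^2\omega_0$. It follows that $\omega_0$ is simple, that $L_+$ has no odd kernel, and that $n\omega_0$ is not an eigenvalue for small $h$. Analyticity follows from the implicit function theorem, which also applies in weighted spaces of rate less than $\gamma(\mu)$.

Finally, the terms of degree one in (\ref{newton}) give
\[
\omega_0^2=V''(0)+\frac{\pi^2}{24}V''''(0)h^2+o(h^2).
\]
Here the degree-one part of $|u|^2$ contributes only $O(h^3)$, by the first constraint in (\ref{con}) and the estimate $V'(hy)-hyV''(0)=O(h^3|y|^3)$. Hence $\omega_0$ is nonconstant. \hfill$\square$

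\subsection{The Main Result}

For small $\varepsilon>0$, set
\begin{equation}
\eta=\varepsilon^2\operatorname{sign}V''''(0),\qquad \omega=\omega_0(\mu)+\eta,\qquad a_0=\sqrt{\eta/\omega_2(\mu)},\qquad D=\lceil\log^2\varepsilon\rceil. \label{par}
\end{equation}

\begin{theorem}\label{main}
Assume (A1) and (A2). There is a $\mu_{**}$ with the following property. Let $I\subset(-\infty,\mu_{**})$ be a compact interval, and let $\delta,r>0$. For every sufficiently small $\varepsilon$, there is a set $I_\varepsilon\subset I$ with $|I\setminus I_\varepsilon|<\delta$ such that, for each $\mu\in I_\varepsilon$, there exist wells $x_j=-x_{-j}\in L\mathbb Z$, $j\in\mathbb Z$, with
\begin{equation}
D+j\le(x_j-x_{j-1})/L<2(D+j)\qquad(j\ge1), \label{gaps}
\end{equation}
and a smooth solution $\psi=e^{-i\mu t}\Psi(x,\omega t)$ of (\ref{gp}), with $\Psi$ $2\pi$-periodic in $\tau$, satisfying
\begin{equation}
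\Big|\Psi(x,\tau)-\sum_{j\in\mathbb Z}(-1)^jQ(x-x_j)-a_0w^{(1)}(x,\tau)\Big|\le\frac{\varepsilon^{3/2}}{\jb{x}^{r}}\qquad\text{for all }x,\tau. \label{result}
\end{equation}
\end{theorem}

The central soliton is therefore displaced by $a_0\cos\omega t+o(a_0)$, with $a_0\asymp\varepsilon$, and the density is not stationary. All of the solitons have the same linear frequency $\omega_0$. The oscillation stays at one site because of the nonlinear shift $\eta$, so the localization is intrinsic.

\section{Scattering of Radiation by a Soliton}\label{scatter}

\subsection{The Transfer Matrix}

Decrease $\mu_*$ so that $\gamma(E)<\gamma(\mu)$ whenever $\mu<\mu_*$ and $E>\mu$. For $\lambda>0$ and $E=\mu+\lambda$, define
\[
(R_Eg)(x)=2\int_{-\infty}^x[f_1(x)f_2(y)-f_2(x)f_1(y)]\,g(y)\,dy,\qquad R=\diag\big(R_E,(H-\mu+\lambda)^{-1}\big).
\]
The operator $B=QRQJ$ is Hilbert-Schmidt on $L^2$ and analytic in $(\mu,\lambda)$. Suppose that $1-B$ is invertible. Given a solution $A$ of Hill's equation and a bounded, compactly supported $F$, the equation
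\begin{equation}
U=(A,0)+R(Q^2JU+F) \label{LS}
\end{equation}
has a unique solution with $QU\in L^2$. It satisfies $\cL(\lambda)U=F$. It approaches $(A,0)$ at $-\infty$ and $(SA+\beta,0)$ at $+\infty$, where the Hill solution $\beta$ is linear in $F$. This defines the soliton's transfer matrix $S$. Conservation of the Wronskian gives $\det S=1$.

The basic quantity in what follows is
\begin{equation}
\Gamma=\det(MS-SM).
\end{equation}
In a basis of eigenvectors of $M$, one finds
\begin{equation}
\Gamma=(\Delta^2-4)S_{12}S_{21},\qquad \Gamma+\Delta^2-4=(\Delta^2-4)S_{11}S_{22}. \label{Gam}
\end{equation}
We call $(\mu,\lambda)$ \emph{regular} if $1-B$ is invertible and $(\Delta^2-4)\,\Gamma\,(\Gamma+\Delta^2-4)\neq0$. There are two kinds of regular points.

If $\Delta^2>4$, the channel is \emph{closed}, and $\cL(\lambda)$ is invertible. Indeed, it is Fredholm of index zero. A nonzero element of its kernel would solve (\ref{LS}) with $F=0$, with $A\neq0$ decaying at $-\infty$ and $SA$ decaying at $+\infty$. This would force $S_{11}S_{22}=0$.

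If $\Delta=2\cos\theta\in(-2,2)$, the channel is \emph{open}. Let $f$ be a Bloch wave with $f(x+L)=e^{i\theta}f(x)$ and $\max|f|=1$. We identify the real Hill solution $\operatorname{Re}(\zeta f)$ with $\zeta\in\mathbb C$. A soliton at $x=pL$ then acts by the area-preserving map
\begin{equation}
\zeta\mapsto\mathsf a\,\zeta+\mathsf b\,e^{-2i\theta p}\,\bar\zeta,\qquad |\mathsf a|=\cosh\tfrac s2,\quad|\mathsf b|=\sinh\tfrac s2,\qquad |\Gamma|=4\sin^2\theta\,\sinh^2\tfrac s2. \label{kick}
\end{equation}
The number $s>0$ measures the strength of the reflection.

For an open channel, the kernel of $R_E$ is bounded and that of $(H-\mu+\lambda)^{-1}$ decays exponentially. Let $F$ be supported in an interval $\cC\ni0$, and put
\[
U^\flat=U-\big(A\mathbf 1_{x<0}+(SA+\beta)\mathbf 1_{x\ge0},\,0\big).
\]
Then (\ref{LS}) gives
\begin{equation}
|\beta|\le C\|F\|_1,\qquad |U^\flat(x)|\le C(|A|+\|F\|_1)\,e^{-\kappa\dist(x,\cC)}. \label{flat}
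\end{equation}
For a closed channel, we take $U=\cL(\lambda)^{-1}F$ and $A=\beta=0$. The resolvent identity gives (\ref{flat}) with an additional factor $1+\|\cL(\lambda)^{-1}\|$.

\subsection{High Harmonics}

A subscript $n$ will denote evaluation at $\lambda=n\omega$, where $\omega=\omega_0(\mu)+\eta$. In particular, $E_n=\mu+n\omega$. The reflection of high harmonics is smaller than every power of $n$, so perturbation theory does not bound it from below. We obtain a lower bound at the gap edges, and then extend it by analyticity.

\begin{lemma}\label{high}
Let $I\subset(-\infty,\mu_*)$ be a compact interval on which $\omega_0'\neq0$. There is a $\nu>0$ such that the following hold for all large $n$, uniformly in small $\eta$, including $\eta=0$.

(a) The operator $1-B_n$ is invertible on $I$, and at some point of $I$ we have $\Delta_n^2=4$ and $\Gamma_n\neq0$.

(b) Outside a subset of $I$ of measure $O(n^{-2})$,
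\begin{equation}
n^{-\nu}\le\Delta_n^2\le4-n^{-\nu},\qquad |\Delta_n^2-\Delta_m^2|\ge n^{-\nu}\ \ (2\le m<n),\qquad |\Gamma_n|\ge e^{-n^{b_1}}. \label{dio}
\end{equation}

(c) Where (\ref{dio}) holds, the constants in (\ref{flat}) are independent of $n$, and
\begin{equation}
s_n^2\ge ce^{-n^{b_1}},\qquad s_n=O(n^{-N})\ \text{ for every }N. \label{sbounds}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} We use two standard tools. The first is a consequence of Cartan's lemma \cite{levin}. If $g$ is holomorphic with $|g|\le1$ on a fixed complex neighborhood of a fixed interval, and $\max|g|\ge e^{-T}$ on that interval for some $T\ge1$, then
\begin{equation}
\big|\{x\text{ in the interval}:|g(x)|<e^{-Tu}\}\big|\le Ce^{-cu}\qquad(u>0). \label{cartan}
\end{equation}
The second is the WKB expansion \cite{mar}. For every $N$, we have $\Delta=2\cos\Theta+O(q^{-N})$, where $\Theta-qL$ is a real polynomial in $1/q$. If also $4-\Delta^2$ is at least a fixed power of $1/q$, then $|f|\asymp1$ for the Bloch wave. Moreover, $\Lambda=f'/(if)$ has an expansion $q+\sum_{l\ge1}q^{-l}\Lambda_l(x)$ to all orders, with smooth periodic coefficients.

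\emph{Gap edges.} Since $\omega_0'\neq0$, we have $|dq_n/d\mu|\asymp\sqrt n$. For complex $\mu$ within $cn^{-1/2}$ of $I$, the number $|\operatorname{Im}q_n|$ is small, and $f_1,qf_2=O(e^{(|\operatorname{Im}q|+C/|q|)|x|})$. Hence $\|B_n\|=O(1/q_n)$. In the basis $(f_1,qf_2)$, both $M$ and $S$ are bounded. Thus $\Gamma_n$ and $\Delta_m$, $m\le n$, are bounded and holomorphic in a strip of fixed width in the variable $\sqrt n\,\mu$.

For real $\mu$, the first iterate of (\ref{LS}) gives, in the same basis,
\[
S_{12}=\frac4q\int Q^2\sin^2qx\,dx+o(1/q)=\frac{2\|Q\|_2^2+o(1)}{q}.
\]
At a Dirichlet edge, (\ref{edge}) and (A2) therefore imply
\begin{equation}
|\Gamma_n|=\big(f_1'(L)/q\big)^2S_{12}^2\ge\exp(-Cn^{b_0}). \label{low}
\end{equation}
This proves (a).

\emph{Measure estimates.} Cover $I$ by $O(\sqrt n)$ subintervals of length $C_1n^{-1/2}$, with $C_1$ so large that $E_n$ crosses a whole band and a Dirichlet edge in each. By (\ref{cartan}) and (\ref{low}), the last inequality in (\ref{dio}) fails on a set of measure at most $C\exp(-cn^{b_1-b_0})$.

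On each subinterval, $\Delta_n^2$ sweeps through $[0,4]$. If $m\le c_1n$ with $c_1$ small, then $\Delta_m^2$ varies there by less than one. By (\ref{cartan}), each of $\Delta_n^2$, $|4-\Delta_n^2|$, and $|\Delta_n^2-\Delta_m^2|$ is at least $n^{-\nu}$ outside a set of measure $Cn^{-c\nu}$. The sign of $4-\Delta_n^2$ is then positive, by the WKB formula.

For $c_1n<m<n$, we use instead
\[
\Delta_n^2-\Delta_m^2=-4\sin(\Theta_n+\Theta_m)\sin(\Theta_n-\Theta_m)+O(n^{-N}).
\]
Regarding $n$ as a real variable, we have $\partial_n\partial_\mu\Theta_n=\frac12L\omega_0'(2n\omega)^{-1/2}+O(n^{-3/2})$. Hence $|\partial_\mu(\Theta_n\pm\Theta_m)|\asymp(n\pm m)/\sqrt n$, and the excluded set has measure $O(n^{(1-\nu)/2})$. Summing over $m$ and taking $\nu$ large proves (b).

\emph{Bounds on $s_n$.} Under (\ref{dio}), the Bloch wave is uniformly comparable to one and the kernel of $R_E$ is $O(1/q)$. This gives the uniformity in (\ref{flat}). The lower bound on $s_n$ follows from (\ref{kick}).

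For the upper bound, substitute $U=f\,(g_1,g_2)$ into $\cL U=0$ to get
\[
i\Lambda g_1'=-\tfrac12g_1''-Q^2(2g_1+g_2),\qquad (q^2-2\mu)g_2=\tfrac12g_2''+i\Lambda g_2'+Q^2(g_1+2g_2).
\]
These equations can be solved recursively in powers of $1/q$, starting from $(1,0)$. At each order, $g_1'$ and $g_2$ decay exponentially with all their derivatives. A truncation has residual $O(q^{-N}e^{-\kappa|x|})$ and approaches a multiple of $(f,0)$ at each end. Correcting it by (\ref{LS}) shows that $Sf$ is a multiple of $f$ up to $O(q^{-N})$. Thus $\mathsf b=O(q^{-N})$. \hfill$\square$

\subsection{Choice of the Chemical Potential}\label{choice}

We first set $\eta=0$. Apply Lemma \ref{high}(a) on one auxiliary interval, and let $n_1$ be such that it holds for all $n\ge n_1$. For each such $n$, the analytic Fredholm theorem shows that $(1-B_n)^{-1}$ is meromorphic in $\mu$ along the entire half-line $\mu<\mu_*$. None of $\Gamma_n$, $\Gamma_n+\Delta_n^2-4$, and $\Delta_n'$ vanishes identically. Consequently, outside a countable set of $\mu$, every harmonic $n\ge n_1$ is regular, and $\theta_n/\pi$ is irrational whenever it is open.

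Next choose $\mu_{**}<\mu_*$ so that, for $\mu<\mu_{**}$, all of the harmonics $n<n_1$ lie below the spectrum of $H$ and $\cL(n\omega_0)$ is invertible for $2\le n<n_1$. This is possible by Lemma \ref{one}. It is the $\mu_{**}$ of Theorem \ref{main}.

Now let $I$ and $\delta$ be given. After removing small neighborhoods of the finitely many zeros of $\omega_0'$, we may apply Lemma \ref{high} on the remaining intervals. Choose $n_0\ge n_1$ so large that, for each small $\eta$, the conditions (\ref{dio}) hold for all $n>n_0$ outside a set of small measure. We also require
\begin{equation}
s_n\le n^{-2\nu-6}\quad(n>n_0), \label{small}
\end{equation}
and that $\sum_{n>n_0}n^{-2}$ be less than an absolute constant fixed below. Finally, restrict $\mu$ to a compact set of nearly full measure that avoids the countable set above.

This defines $I_\varepsilon$, with $|I\setminus I_\varepsilon|<\delta$. By compactness, for small $\varepsilon$, each harmonic $2\le n\le n_0$ is either closed, with uniformly bounded $\cL(n\omega)^{-1}$, or open, with $c\le s_n\le C$ and uniform constants in (\ref{flat}). We call the open ones \emph{low}. The harmonics $n>n_0$ are all open, and we call them \emph{high}. From now on, constants are independent of $n$, $\varepsilon$, and $\mu\in I_\varepsilon$.

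\section{Soliton Chains as Mirrors}\label{mirror}

For an open harmonic $n$, reflection in $x$ acts on the two-dimensional space of bounded solutions of $\cL(n\omega)U=0$. It reverses the Wronskian, so there is one solution of each parity. Let $y_0^-\in\mathbb C$, with $|y_0^-|=1$, represent the asymptote at $+\infty$ of the solution with parity $(-1)^n$. Write $S_j$ for the map (\ref{kick}) of a soliton at $x_j=p_jL$, and $[\zeta,\zeta']=\operatorname{Im}(\bar\zeta\zeta')$.

\begin{lemma}\label{mir}
For large $D$ and $\mu\in I_\varepsilon$, there are wells satisfying (\ref{gaps}) with the following property. For every open harmonic $n$, the recursion $y_j=S_jy_{j-1}$ has solutions $y^-$, starting from $y_0^-$, and $y^+$, such that $[y_j^-,y_j^+]=1$ and
\begin{equation}
|y_i^-|\,|y_j^+|\le C\jb{i}^4\jb{j}^4e^{-\gamma_n(j-i)}\quad(0\le i\le j),\qquad \gamma_n\ge ce^{-n^{b_1}}. \label{dich}
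\end{equation}
\end{lemma}

The independence of $C$ from $n$ is essential, as it removes all small divisors from the nonlinear problem. To achieve it, we place the solitons at random, with a bias that steers each high harmonic along a prescribed path.

\medskip
\noindent\emph{Proof.} \emph{The random chain.} For a high harmonic, put $y_0^+=iy_0^-$. Let $Z_j$ be the real $2\times2$ matrix with columns $e^{-js_n^2/2}y_j^-$ and $e^{js_n^2/2}y_j^+$. Since $\det Z_j=1$, the quantity
\[
Y_j=\tfrac12\|Z_j\|_{\rm HS}^2-1
\]
is nonnegative, and $Y_0=0$. Suppose that $p_1,\dots,p_{j-1}$ have been chosen and that $p_j=p$. With $s=s_n$ and $Y=Y_{j-1}$, Eq.~(\ref{kick}) gives
\begin{equation}
1+Y_j\le e^{s^2}\Big[(1+Y)\cosh s+\sqrt{Y^2+2Y}\,\sinh s\,\cos\alpha_n(p)\Big]. \label{Y}
\end{equation}
Here $\alpha_n(p)=2\theta_np+\text{const}$, with a constant determined by the earlier choices. For a low harmonic $m$, similarly,
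\begin{equation}
|y_{j-1}^-|/|y_j^-|=g(\alpha_m(p)),\qquad g(\alpha)=(\cosh s_m+\sinh s_m\cos\alpha)^{-1/2}. \label{g}
\end{equation}

Put $N_j=j^{1/(2\nu+4)}$. We choose $p_j$ among the $D+j$ integers allowed by (\ref{gaps}), with probability proportional to
\begin{equation}
1-2\sum_{n_0<n\le N_j}n^{-2}\cos\alpha_n(p). \label{law}
\end{equation}
This is positive by our choice of $n_0$.

The uniform average of $e^{2i\varphi p}$ over these integers is at most $1/[(D+j)|\sin\varphi|]$ in modulus. By (\ref{dio}), $|\sin\varphi|\ge cN_j^{-\nu}$ for $\varphi=\theta_n$, $2\theta_n$, and $\theta_n\pm\theta_m$, whenever $n_0<n\le N_j$ and $m<n$ is open. Since $D+j\ge2\sqrt{Dj}$, all of these averages are $O(D^{-1/2}N_j^{-2})$.

\emph{High harmonics.} Let $\mathbb E_j$ denote expectation conditional on the earlier choices. If $n\le N_j$, then
\[
\mathbb E_j\cos\alpha_n=-n^{-2}+O(D^{-1/2}N_j^{-2})\le-\tfrac12n^{-2}.
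\]
Using $\sqrt{Y^2+2Y}\ge Y$ and (\ref{small}) in (\ref{Y}), we obtain
\[
\mathbb E_jY_j\le\Big(1-\frac{s_n}{4n^2}\Big)Y_{j-1}+2s_n^2\qquad(j\ge n^{2\nu+4}).
\]
For smaller $j$, we have $1+Y_j\le e^{(s_n+s_n^2)j}$ whatever the choices. By (\ref{small}), it follows that
\begin{equation}
\sup_j\mathbb EY_j\le Cs_n(n^{2\nu+4}+n^2)\le Cn^{-2}. \label{EY}
\end{equation}

\emph{Low harmonics.} Let an overline denote the mean over $\alpha$. Since $\overline{g^2}=1$, we have
\[
d\equiv1-\overline g=\tfrac12\,\overline{(g-1)^2}>0.
\]
Write $g=1-g_*\cos\alpha+\tilde g$, with $g_*=s_m/2$ if $s_m\le1$ and $g_*=0$ otherwise. Then $\overline{|\tilde g|}\le C_0d$ with an absolute constant $C_0$. Indeed, for $s_m\le1$ we have $\tilde g=O(s_m^2)$ and $d\ge cs_m^2$. For $s_m>1$, we have $\overline{|\tilde g|}\le\sqrt2$ and $d\ge c$.

As $D\to\infty$ and $\varepsilon\to0$, the uniform averages of $g(\alpha_m(p))$ and $|\tilde g(\alpha_m(p))|$ tend to their means. This follows by approximating these functions with trigonometric polynomials, because $\theta_m/\pi$ is irrational at $\eta=0$. The convergence is uniform by compactness. The correlations of $\cos\alpha_n$ with $1$ and with $\cos\alpha_m$ are $O(D^{-1/2})$, as shown above. Hence
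\[
\mathbb E_j\,g(\alpha_m)\le1-d+2C_0d\sum_{n>n_0}n^{-2}+o(1).
\]
We require $\sum_{n>n_0}n^{-2}<1/(4+4C_0)$. There is then a $\gamma_*>0$, common to all low harmonics, such that
\begin{equation}
\mathbb E\big(|y_i^-|/|y_j^-|\big)\le e^{-2\gamma_*(j-i)}\qquad(i\le j). \label{Eg}
\end{equation}

\emph{Choice of a realization.} By (\ref{EY}) and (\ref{Eg}), the random variable
\[
\sum_{n\ \rm high}\ \sum_j\frac{Y_j}{\jb{j}^2}+\sum_{m\ \rm low}\ \sum_{i\le j}\frac{e^{\gamma_*(j-i)}}{\jb{i}^2}\,\frac{|y_i^-|}{|y_j^-|}
\]
has expectation at most $C$. Fix a realization for which it is at most $C$.

For a high harmonic, we then have $|y_j^\pm|\le C\jb{j}e^{\mp js_n^2/2}$. This gives (\ref{dich}) with $\gamma_n=s_n^2/2$, by (\ref{sbounds}).

For a low harmonic, we have $|y_i^-|/|y_j^-|\le C\jb{i}^2e^{-\gamma_*(j-i)}$. Every solution with $[y^-,y^+]=1$ has the form $y_j^+=iy_j^-/|y_j^-|^2+t_jy_j^-$ with $t_j$ real. Since $S_j^{\pm1}$ is bounded, $|t_j-t_{j-1}|\le C|y_j^-|^{-2}$. Choose the solution with $t_j\to0$. Then $|t_j|\le C\jb{j}^4|y_j^-|^{-2}$, so $|y_j^+|\le C\jb{j}^4/|y_j^-|$. This gives (\ref{dich}) with $\gamma_n=\gamma_*$. \hfill$\square$

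\section{Localized Modes of the Gross-Pitaevskii Equation}\label{ilm}

Fix the chain of Lemma \ref{mir}. Put $Q_j=Q(\cdot-x_j)$ and $\phi=\sum_j(-1)^jQ_j$. Let $\cC_j$ be the cell around $x_j$ bounded by the midpoints to its neighbors. By (\ref{gaps}),
\begin{equation}
c\jb{j}^2\le\jb{x}\le CD\jb{j}^2\quad(x\in\cC_j),\qquad \dist(x_j,\cC_i)\ge c(D+|i|+|j|)\quad(i\neq j). \label{geom}
\end{equation}
We use $\lesssim$ for inequalities that hold up to a factor $CD^C$, which is a power of $|\log\varepsilon|$. Note that $e^{-cD}$ is smaller than every power of $\varepsilon$.

\subsection{Weighted Norms}

Choose $P\ge\max\{16/(1-b_2),\,2r+4\}$, and define
\[
\Omega_n(x)=\max\{e^{|n|^{b_2}},\jb{x}^P\}.
\]
Let $\cX$ and $\cY$ be the spaces of symmetric functions with norms
\[
\|z\|_\cX=\sup_{n,x}\jb{x}^{-2}\Omega_n|z_n|,\qquad \|F\|_\cY=\sup_{n,x}\varpi_n\jb{x}^4\Omega_n|F_n|.
\]
Here $\varpi_n(x)=\varepsilon^{-2}$ if $|n|=1$ and $x\notin\cC_0$, and $\varpi_n(x)=1$ otherwise. This factor accounts for the near resonance of the fundamental harmonic with the other solitons.

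For $0\le u\le v$, we have $(u+v)^{b_2}\le v^{b_2}+b_2u^{b_2}$. Since $\log\Omega_n=\max\{|n|,(P\log\jb{x})^{1/b_2}\}^{b_2}$, this gives $\Omega_{i+j}\le\Omega_j\Omega_i^{b_2}$ for $|i|\le|j|$. Consequently,
\[
\sum_{i+j=n}\frac1{\Omega_i\Omega_j}\le\frac2{\Omega_n}\sum_i\Omega_i^{b_2-1}\le\frac{C}{\jb{x}^8\,\Omega_n}.
\]
For $a=O(\varepsilon)$, we deduce that
\begin{equation}
\|zz'\|_\cX\le C\|z\|_\cX\|z'\|_\cX,\qquad \|zz'\|_\cY\le C\varepsilon^{-2}\|z\|_\cX\|z'\|_\cX,\qquad \|w_az\|_\cY\le C\varepsilon\|z\|_\cX. \label{alg}
\end{equation}
The last estimate uses the fact that $w_a$ is $O(e^{-cD})$ in $\cX$ outside $\cC_0$. Complex conjugation preserves both norms.

\subsection{The Linearized Chain}

Define
\[
\mathbb Lz=-i\omega z_\tau+(H-\mu)z-\sum_jQ_j^2\,(2z+\bar z),\qquad \chi=i\partial_\tau w^{(1)}.
\]

\begin{lemma}\label{lin}
There are linear maps $G:\cY\to\cX$ and $\mathsf t:\cY\to\mathbb R$, with norms $\lesssim1$, such that $\mathbb LGF=F+\mathsf t(F)\chi$.
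\end{lemma}

\noindent\emph{Proof.} Let $\|F\|_\cY=1$. We treat each pair of harmonics $\pm n$ separately, and write $F^j$ for the restriction of that pair to $\cC_j$. We solve the one-soliton problem at $x_j$ with forcing $F^j$, call the solution $U_j$, and then glue. It suffices to construct $U_j$ for $j\ge0$, as the others follow by reflection.

\emph{Open harmonics.} Let $\zeta_j$ represent the asymptote of $U_j$ at $+\infty$. For $j\ge1$, we take $\zeta_{j-1}$ as its asymptote at $-\infty$. Then
\[
\zeta_j=S_j\zeta_{j-1}+\beta_j,\qquad |\beta_j|\le C\|F^j\|_1.
\]
For $j=0$, take the solution of (\ref{LS}) with $A=0$ and project it onto parity $(-1)^n$. Its asymptote $\beta_0$ at $+\infty$ obeys the same bound. We may add any multiple of the homogeneous solution with that parity, so the requirement is $\zeta_0-\beta_0\in\mathbb Ry_0^-$. All of these conditions are met by
\[
\zeta_j=y_j^+\sum_{0\le i\le j}[y_i^-,\beta_i]-y_j^-\sum_{i>j}[\beta_i,y_i^+].
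\]
By (\ref{dich}) and (\ref{geom}),
\begin{equation}
|\zeta_j|\le C\jb{j}^4\sum_{i\ge0}e^{-\gamma_n|i-j|}\int_{\cC_i}\frac{dy}{\jb{y}^2\,\Omega_n(y)}. \label{zeta}
\end{equation}

Let $x$ lie in $\cC_j$ or an adjacent cell, and let $y\in\cC_i$. We claim that $e^{-\gamma_n|i-j|}\Omega_n(x)\lesssim\Omega_n(y)$. If $j\le2i+2$, this holds because $\jb{x}\le CD\jb{y}$. Otherwise, it follows from
\[
e^{-\gamma_nj/2}\jb{x}^P\lesssim\gamma_n^{-2P}\le Ce^{n^{b_2}},
\]
where we have used $b_1<b_2$. Put $m_j=|\zeta_{j-1}|+|\zeta_j|+\|F^j\|_1$, omitting $\zeta_{-1}$, and $m_{-j}=m_j$. The claim and (\ref{zeta}) give
\begin{equation}
m_j\lesssim\jb{x}^2/\Omega_n(x)\quad(x\in\cC_j),\qquad |U_j^\flat(x)|\le Cm_je^{-\kappa\dist(x,\cC_j)}, \label{mj}
\end{equation}
the second bound being (\ref{flat}).

\emph{Closed harmonics.} There are finitely many of these, including $n=0$ and $n=1$. We put $\zeta_j=0$ and $U_j^\flat=U_j$. For $n\neq1$, we invert the one-soliton operator, and (\ref{mj}) holds with $m_j=\|F^j\|_1$. For $n=1$ and $j\neq0$, the inverse is $O(\varepsilon^{-2})$ because $\omega_0$ is simple. Thus (\ref{mj}) holds with $m_j=\varepsilon^{-2}\|F^j\|_1$, by the definition of $\varpi_1$.

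For $n=1$ and $j=0$, let $e=(w_1^{(1)},w_{-1}^{(1)})$ be the eigenvector, so that $\chi$ corresponds to $\sigma_3e$. Algebraic simplicity gives $\langle e,\sigma_3e\rangle\neq0$. Hence the system
\[
\cL(\omega)U_0=F^0+\mathsf t_0\,\sigma_3e,\qquad \langle U_0,\sigma_3e\rangle=0
\]
is uniformly solvable for $\omega$ near $\omega_0$. Its solution satisfies (\ref{mj}) and $|\mathsf t_0|\le C\|F^0\|_1$.

\emph{Gluing.} Let $A(x)$ be equal, on each interval $[x_j,x_{j+1})$, to the common asymptote of $U_j$ at $+\infty$ and $U_{j+1}$ at $-\infty$. Set
\[
U=(A,0)+\sum_jU_j^\flat.
\]
The jumps at the points $x_j$ cancel, so $U$ is $C^1$. We have $\Omega_n(x)\le\jb{x-y}^P\Omega_n(y)$, and so (\ref{mj}) gives $\|U\|_\cX\lesssim1$. Moreover,
\[
\mathbb LU-F-\mathsf t_0\chi=\sum_jQ_j^2J\,(U_j-U).
\]

The difference $U-U_j$ consists of the terms $U_i^\flat$ with $i\neq j$, and of Hill solutions restricted to the complement of $[x_{j-1},x_{j+1})$. By (\ref{mj}), we have $m_i\lesssim\jb{i}^4e^{-n^{b_2}}$. Using (\ref{geom}), we find that the right-hand side is
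\[
\lesssim e^{-cD}e^{-n^{b_2}}\sum_je^{-c|j|}e^{-\kappa|x-x_j|}.
\]
Its $\cY$ norm is therefore $\lesssim\varepsilon^{-2}e^{-cD}$, which is less than $\frac12$ for small $\varepsilon$. A Neumann series removes this error. \hfill$\square$

\subsection{The Nonlinear Problem}

We now complete the proof of Theorem \ref{main}. Let $a\in[a_0/2,2a_0]$ and $\Psi=\phi+w_a+z$. By (\ref{lind}) and (\ref{par}),
\begin{equation}
\cF_\omega(\Psi)=\omega_2a(a^2-a_0^2)\chi+\mathcal R_a+\mathbb Lz-\mathcal N_a(z). \label{full}
\end{equation}
The residual $\mathcal R_a$ does not depend on $z$. It consists of exponentially localized terms of order $\varepsilon^4$ with finitely many harmonics, and of overlaps between different solitons. By (\ref{geom}), $\|\mathcal R_a\|_\cY\lesssim\varepsilon^4$.

The terms in $\mathcal N_a$ are of three kinds. The first is $(\phi^2-\sum_jQ_j^2)(2z+\bar z)$, whose $\cY$ norm is $\lesssim\varepsilon^{-2}e^{-cD}\|z\|_\cX$. The second kind is linear in $z$ and contains a factor $w_a$ or $\bar w_a$. The third is at least quadratic in $z$. On the ball $\|z\|_\cX\le\varepsilon^3$, Eq.~(\ref{alg}) gives
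\[
\|\mathcal N_a(z)\|_\cY\lesssim\varepsilon^4,\qquad \|\mathcal N_a(z)-\mathcal N_a(z')\|_\cY\lesssim\varepsilon\|z-z'\|_\cX.
\]
Hence $z\mapsto G(\mathcal N_a(z)-\mathcal R_a)$ is a contraction of this ball. Its fixed point $z_a$ is continuous in $a$, because $G$ does not depend on $a$. At the fixed point, (\ref{full}) reduces to
\[
\cF_\omega(\Psi)=\left[\omega_2a(a^2-a_0^2)+T(a)\right]\chi,\qquad T(a)=\mathsf t(\mathcal N_a(z_a)-\mathcal R_a),\qquad |T(a)|\lesssim\varepsilon^4.
\]

At $a=a_0/2$ and $a=2a_0$, the first term in the bracket has size comparable to $\varepsilon^3$ and takes opposite signs. The bracket therefore vanishes at some intermediate $a$, and there $|a-a_0|\lesssim\varepsilon^2$. For this $a$, the function $\Psi$ solves (\ref{F}) exactly.

Its Fourier coefficients decay like $e^{-|n|^{b_2}}$ locally uniformly in $x$, and they satisfy the corresponding ordinary differential equations. Thus $\Psi$ is smooth. Finally,
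\[
|z_a(x,\tau)|\le\varepsilon^3\jb{x}^2\sum_n\Omega_n(x)^{-1}\le C\varepsilon^3\jb{x}^{2-P/2}.
\]
Together with $|a-a_0|\lesssim\varepsilon^2$ and the localization of $w_a$, this gives (\ref{result}) and proves Theorem \ref{main}. \hfill$\square$

\section{Conclusions}\label{conc}

We have shown that the cubic GP equation with a fixed periodic potential supports exact ILMs on chains of identical bright solitons. The result covers every sinusoidal OL and every elliptic OL (\ref{sn}) of noninteger Lam\'e index. It replaces the one-harmonic approximation of Refs.~\cite{pckm,cp} by solutions that contain all harmonics and persist for all time. Two facts make this possible. A soliton shifts the phase of passing radiation relative to the Bragg grating of the OL, so its reflection is bounded below in terms of the lattice's own gaps. In addition, the choice of occupied wells gives enough freedom to confine infinitely many harmonics, with bounds that are uniform in the harmonic.

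Several questions remain open. Our solitons are narrow, the oscillation is small, and the chain has infinite mass and becomes more dilute with distance. We have not proved or disproved the existence of exact ILMs on the fully occupied chain of Refs.~\cite{pckm,cp}. There, no freedom is left to build a mirror, and we expect a slow radiative decay. We also make no claim about dynamical stability. It would be interesting to construct mirrors of positive density, for example from phase defects in a fully occupied chain, and to estimate the lifetime of the mode when the mirror contains only finitely many solitons.

\begin{thebibliography}{99}
\bibitem{ma} R. S. MacKay and S. Aubry, Nonlinearity \textbf{7}, 1623 (1994).
\bibitem{pckm} M. A. Porter, R. Carretero-Gonz\'alez, P. G. Kevrekidis, and B. A. Malomed, Chaos \textbf{15}, 015115 (2005); arXiv:nlin/0409027.
\bibitem{alf} G. L. Alfimov, P. G. Kevrekidis, V. V. Konotop, and M. Salerno, Phys. Rev. E \textbf{66}, 046608 (2002).
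\bibitem{cp} R. Carretero-Gonz\'alez and K. Promislow, Phys. Rev. A \textbf{66}, 033610 (2002).
\bibitem{ps} D. Pelinovsky and G. Schneider, J. Differential Equations \textbf{248}, 837 (2010); arXiv:0711.2694.
\bibitem{sac} A. Sacchetti, Ann. Henri Poincar\'e \textbf{21}, 627 (2020); arXiv:1902.09143.
\bibitem{fgjs} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. \textbf{250}, 613 (2004).
\bibitem{sigal} I. M. Sigal, Commun. Math. Phys. \textbf{153}, 297 (1993).
\bibitem{gs} Z. Gang and I. M. Sigal, Adv. Math. \textbf{216}, 443 (2007); arXiv:math-ph/0603060.
\bibitem{bcls} C. Blank, M. Chirilus-Bruckner, V. Lescarret, and G. Schneider, Commun. Math. Phys. \textbf{302}, 815 (2011).
\bibitem{hr} A. Hirsch and W. Reichel, Nonlinearity \textbf{32}, 1408 (2019); arXiv:1709.08443.
\bibitem{hor} J. Henninger, S. Ohrem, and W. Reichel, arXiv:2505.13336 (2025).
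\bibitem{af} C. Albanese and J. Fr\"ohlich, Commun. Math. Phys. \textbf{116}, 475 (1988).
\bibitem{nab} S. N. Naboko, Theor. Math. Phys. \textbf{68}, 646 (1986).
\bibitem{sim} B. Simon, Proc. Amer. Math. Soc. \textbf{125}, 203 (1997).
\bibitem{lo} W. Liu and D. C. Ong, arXiv:1805.01569 (2018).
\bibitem{pea} D. B. Pearson, Commun. Math. Phys. \textbf{60}, 13 (1978).
\bibitem{kls} A. Kiselev, Y. Last, and B. Simon, Commun. Math. Phys. \textbf{194}, 1 (1998).
\bibitem{mw} W. Magnus and S. Winkler, \emph{Hill's Equation} (Interscience, New York, 1966).
\bibitem{mar} V. A. Marchenko, \emph{Sturm-Liouville Operators and Applications} (Birkh\"auser, Basel, 1986).
\bibitem{as} J. Avron and B. Simon, Ann. Phys. \textbf{134}, 76 (1981).
\bibitem{volk} H. Volkmer, Anal. Appl. \textbf{2}, 161 (2004).
\bibitem{fw} A. Floer and A. Weinstein, J. Funct. Anal. \textbf{69}, 397 (1986).
\bibitem{wein} M. I. Weinstein, SIAM J. Math. Anal. \textbf{16}, 472 (1985).
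\bibitem{levin} B. Ya. Levin, \emph{Lectures on Entire Functions} (American Mathematical Society, Providence, 1996), Lecture 11.
\end{thebibliography}

\end{document}
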